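\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref,cite}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\CCdet{\mathrm{CC}^{\mathrm{det}}}
\def\rank{\mathrm{rank}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\restate}[2]{\medskip \noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{A counting proof of the root-of-rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Lovett's theorem that boolean functions of rank $r$ have deterministic communication complexity $O(\sqrt{r}\cdot\log r)$. The proof applies the pigeonhole principle to a sum of random rows. It needs only Jensen's inequality and basic linear algebra, and it gives the stronger bound $O(\sqrt{r\log r})$. A second short argument recovers the $O(\sqrt r)$ bound of Sudakov and Tomon.
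\end{abstract}

\section{Introduction}

Let $f:X\times Y\to\{-1,1\}$ be a boolean function whose matrix has rank $r$. Its deterministic communication complexity $\CCdet(f)$ is at least $\log r$, and the \emph{log-rank conjecture} of Lov\'asz and Saks~\cite{LS88} asks for an upper bound polynomial in $\log r$. Such a polynomial would need degree at least two~\cite{GPW18}. The unconditional upper bounds were all linear in $r$ until Lovett~\cite{Lovett} proved
$$
\CCdet(f)=O(\sqrt r\cdot\log r).
$$
Sudakov and Tomon~\cite{ST} later removed the logarithmic factor. The purpose of this paper is to show that Lovett's theorem, in a slightly stronger form, follows from a few lines of counting.

\begin{thm}\label{thm:main}
If $f:X\times Y\to\{-1,1\}$ has rank at most $r$, where $r\ge2$, then $\CCdet(f)=O(\sqrt{r\log r})$.
\end{thm}

As usual, this also bounds chromatic numbers. Given a graph with adjacency matrix of rank $r$, let $f(x,y)=-1$ exactly when $x,y$ are adjacent, so that $\rank(f)\le r+1$. Color each vertex $x$ by the transcript of the protocol on $(x,x)$. If $x,y$ get the same color, then $(x,y)$ has that transcript too, and so $f(x,y)=1$. Hence $2^{O(\sqrt{r\log r})}$ colors suffice.

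\subsection{Proof overview}

Pick $k$ random rows, and consider the columns on which all of them equal $1$. If half of the entries of $f$ are ones, we expect at least a $2^{-k}$ fraction of the columns to survive. The surviving columns can be read off from the \emph{sum} of the $k$ rows, and this sum has at most $(k+1)^r$ possible values. So many different $k$-tuples of rows leave the same columns, and all the rows in these tuples equal $1$ on these columns. This gives the following lemma.

\begin{lemma}\label{lemma:count}
Let $f:X\times Y\to\{-1,1\}$ have rank at most $r$. For every integer $k\ge1$, there is a monochromatic rectangle of density at least $2^{-k}(k+1)^{-r/k}$.
\end{lemma}

The square root comes from balancing the two factors. To get a protocol, we show that large monochromatic rectangles allow one of the players to halve the rank with a single message.

\begin{lemma}\label{lemma:halve}
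Suppose that every boolean function of rank at most $r$ has a monochromatic rectangle of density at least $\delta>0$. Let $f$ have rank at most $r$. Then either the rows or the columns of $f$ can be partitioned into at most $\lceil r/\delta\rceil$ parts, each of rank at most $(r+1)/2$.
\end{lemma}

The player whose side is partitioned names the part containing their input, and the players recurse.

\subsection{Related works}

Lovett's proof~\cite{Lovett} starts from a lower bound on the discrepancy of low rank matrices~\cite{LMSS07,LS09}, which rests on John's ellipsoid theorem and Grothendieck's inequality. It amplifies this bound to get a nearly monochromatic rectangle, extracts a monochromatic one by a lemma of Gavinsky and Lovett~\cite{GL14}, and finishes by building and rebalancing the protocol tree of Nisan and Wigderson~\cite{NW95}. Shraibman~\cite{Shr} gave another form of the amplification step. The simplest earlier proof that we know is due to Rothvoss~\cite{Roth}. It replaces discrepancy by John's theorem and Gaussian hyperplane rounding, and keeps the last two steps. Sudakov and Tomon~\cite{ST} also keep these two steps, and precede them by spectral estimates, Grothendieck's inequality and a density decrement. Our proof finds an exactly monochromatic rectangle at once. It involves no discrepancy, convex geometry, rounding, nearly monochromatic rectangles or rebalancing.

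Lemma~\ref{lemma:count} combines two known ideas. The sampling argument is adapted from Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}, who built on Alon and Frankl~\cite{AF85}. They find large cross-disjoint families of subsets of $[n]$ by using the fact that a union of $k$ random sets has at most $2^n$ possible values. (They also reprove the $O(\sqrt r)$ bound, by a separate iterative argument.) Encoding a common neighborhood by a sum of rows is due to Oum, S{\ae}ther and Vatshelle~\cite{OSV14}. Mackenzie~\cite{Mac} recently used this encoding for hardness condensation, following a counting and covering approach of Hrube\v{s}~\cite{Hru}. Our observation is that the row sum can play the role of the union, and that this already yields Lovett's theorem. We have not found this in the literature.

Lemma~\ref{lemma:halve} is a variant of the reduction of Nisan and Wigderson~\cite{NW95}, and uses their rank inequality and their greedy removal of rectangles. We run the removal separately on the rows and on the columns, which makes rebalancing unnecessary. Letting one player name a member of a greedy cover is also the communication step in~\cite{Mac}.

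\paragraph{Paper organization.} Section~\ref{sec:prelim} records two facts from linear algebra. Lemma~\ref{lemma:count} is proved in Section~\ref{sec:count}, and Lemma~\ref{lemma:halve} and Theorem~\ref{thm:main} in Section~\ref{sec:protocol}. Section~\ref{sec:log}, which is not needed for the main theorem, improves the bound to $O(\sqrt r)$. Section~\ref{sec:further} discusses the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

The sets $X,Y$ are finite and nonempty, and $\log$ is in base two. We identify $f$ with its $X\times Y$ matrix, and take ranks over the reals. A \emph{rectangle} is a set $A\times B$ with $A\subseteq X$ and $B\subseteq Y$. Its \emph{density} is $|A||B|/(|X||Y|)$, and it is \emph{monochromatic} if $f$ is constant on it. For a set of rows $A$ we write $\rank(A)$ for the rank of $f$ restricted to $A\times Y$. For a set of columns $B$ we write $\rank(B)$ for the rank of $f$ restricted to $X\times B$.

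\begin{claim}\label{claim:sums}
If $\rank(f)\le r$, then a sum of $k$ rows of $f$, with repetitions allowed, takes at most $(k+1)^r$ values. In particular, $f$ has at most $2^r$ distinct rows, and by symmetry at most $2^r$ distinct columns.
\end{claim}

\begin{proof}
Fix at most $r$ columns which span all the columns. A vector in the row span is determined by its entries in these columns. For a sum of $k$ rows, each entry is one of the $k+1$ numbers $-k,-k+2,\ldots,k$.
\end{proof}

\begin{claim}[\cite{NW95}]\label{claim:rank}
If $\rank(f)\le r$ and $A\times B$ is monochromatic, then $\rank(A)+\rank(B)\le r+1$.
\end{claim}

\begin{proof}
Consider the linear map which restricts a vector in the row span of $f$ to the coordinates in $B$. Its kernel has dimension at most $r-\rank(B)$. It sends all the rows in $A$ to the same vector, so $\rank(A)\le 1+(r-\rank(B))$.
\end{proof}

\section{A counting lemma}
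\label{sec:count}

\restate{Lemma~\ref{lemma:count}}{Let $f:X\times Y\to\{-1,1\}$ have rank at most $r$. For every integer $k\ge1$, there is a monochromatic rectangle of density at least $2^{-k}(k+1)^{-r/k}$.}

\begin{proof}
Replacing $f$ by $-f$ if needed, assume that at least half of its entries are $1$. Choose $k$ rows uniformly and independently, and let $S\in\R^Y$ be their sum. Each possible value $s$ of $S$ defines a monochromatic rectangle $A_s\times B_s$, where
$$
B_s=\{y: s(y)=k\},\qquad A_s=\{x: f(x,y)=1\text{ for all }y\in B_s\}.
$$
Let $\alpha_s=|A_s|/|X|$ and $\beta_s=|B_s|/|Y|$.

If $S=s$ then all $k$ chosen rows lie in $A_s$, so $\Pr[S=s]\le\alpha_s^k$. If $p_y$ is the fraction of ones in column $y$, then $y\in B_S$ with probability $p_y^k$. So $\E[\beta_S]=\E_y[p_y^k]\ge2^{-k}$ by Jensen's inequality. Applying Jensen's inequality once more,
$$
2^{-k^2}\le\E[\beta_S^k]=\sum_s\Pr[S=s]\cdot\beta_s^k\le\sum_s(\alpha_s\beta_s)^k.
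$$
By Claim~\ref{claim:sums} the last sum has at most $(k+1)^r$ terms. Hence $(\alpha_s\beta_s)^k\ge2^{-k^2}(k+1)^{-r}$ for some $s$.
\end{proof}

\section{Deterministic protocols for low rank functions}
\label{sec:protocol}

\restate{Lemma~\ref{lemma:halve}}{Suppose that every boolean function of rank at most $r$ has a monochromatic rectangle of density at least $\delta>0$. Let $f$ have rank at most $r$. Then either the rows or the columns of $f$ can be partitioned into at most $\lceil r/\delta\rceil$ parts, each of rank at most $(r+1)/2$.}

\begin{proof}
Repeated rows and columns do not affect ranks, so by Claim~\ref{claim:sums} we may assume that $|X|,|Y|\le2^r$. Call a set of rows, or a set of columns, \emph{thin} if its rank is at most $(r+1)/2$.

As long as possible, remove from the remaining rows a nonempty thin set which contains at least a $\delta$ fraction of them. There are at most $\lceil r/\delta\rceil$ steps, since $(1-\delta)^{r/\delta}\,2^r\le(2/e)^r<1$. Separately, do the same for the columns. Let $X'$ and $Y'$ be the rows and columns left over. If either is empty, we have the required partition.

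Otherwise, apply the hypothesis to the restriction of $f$ to $X'\times Y'$. It gives a monochromatic rectangle $A\times B\subseteq X'\times Y'$ with $|A|\ge\delta|X'|$ and $|B|\ge\delta|Y'|$. By Claim~\ref{claim:rank}, applied to the whole of $f$, one of $A$ and $B$ is thin. It could then have been removed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D(r)$ be the largest value of $\CCdet(f)$ over functions of rank at most $r$. A function of rank one has the form $g(x)h(y)$ with $g,h$ boolean, so $D(1)\le2$.

Suppose that every function of rank at most $r$ has a monochromatic rectangle of density at least $2^{-c(r)}$. One of the players can then name the part from Lemma~\ref{lemma:halve} which contains their input, using at most $c(r)+\log r+1$ bits. For even $r$, this leaves a function of rank at most $r/2$. Hence
\begin{equation}\label{eq:rec}
D(2^\ell)\le2+\sum_{i=1}^{\ell}\big(c(2^i)+i+1\big).
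\end{equation}
Lemma~\ref{lemma:count} with $k=\lceil\sqrt{r\log r}\,\rceil$ allows $c(r)=k+(r/k)\log(k+1)=O(\sqrt{r\log r})$ for $r\ge2$. The sum in~\eqref{eq:rec} is then $O\big(\sqrt{\ell}\,\sum_{i\le\ell}2^{i/2}\big)=O(\sqrt{\ell\,2^\ell})$. Taking $\ell=\lceil\log r\rceil$ completes the proof.
\end{proof}

\section{Removing the logarithm}
\label{sec:log}

The factor $\sqrt{\log r}$ comes from counting the values of a row sum. We can avoid it by bounding the rank of a matrix indexed by $k$-tuples instead. The bound below is that of Sudakov and Tomon~\cite{ST}, and only the proof is ours. Its two tools are standard (see e.g.~\cite{Alon09}): applying a polynomial to the entries of a low rank matrix, and bounding rank by traces.

\begin{thm}\label{thm:sqrt}
If $f:X\times Y\to\{-1,1\}$ has rank at most $r$, then it has a monochromatic rectangle of density at least $e^{-14\sqrt r}/2$. Consequently, $\CCdet(f)=O(\sqrt r)$.
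\end{thm}

Choose $x_1,\ldots,x_k\in X$ and $y_1,\ldots,y_k\in Y$ uniformly and independently, and let $t_k$ be the probability that $f(x_i,y_j)=1$ for all $i,j$.

\begin{lemma}\label{lemma:double}
If $\rank(f)\le r$, then $t_{2k}\ge t_k^2\big/\binom{r+k^2}{r}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $N$ be the $X^k\times Y^k$ matrix whose entry is $1$ if $f(x_i,y_j)=1$ for all $i,j$, and $0$ otherwise. Write $f(x,y)=\langle u_x,v_y\rangle$ with $u_x,v_y\in\R^r$. The number
$$
\sum_{i,j}f(x_i,y_j)=\Big\langle\sum_iu_{x_i},\sum_jv_{y_j}\Big\rangle
$$
lies in the set $\{-k^2,-k^2+2,\ldots,k^2\}$, of size $k^2+1$, and it determines the entry of $N$. By interpolation, each column of $N$ is a polynomial of degree at most $k^2$ in the $r$ coordinates of $\sum_iu_{x_i}$. Hence $\rank(N)\le\binom{r+k^2}{r}$.

Let $G=NN^{T}$ and $n=|X|^k|Y|^k$. The trace of $G$ counts the ones in $N$, so $\tr(G)=t_kn$. The trace of $G^2$ counts the choices of two row tuples and two column tuples for which all four entries of $N$ are $1$, so $\tr(G^2)=t_{2k}n^2$. Finally, Cauchy--Schwarz on the nonzero eigenvalues of $G$ gives $\tr(G)^2\le\rank(N)\cdot\tr(G^2)$.
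\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We may assume that $t_1\ge1/2$. Take $2k$-th roots in Lemma~\ref{lemma:double} and iterate. For every $m$ which is a power of two, we get
$$
t_m^{1/m}\ge t_1e^{-L},\qquad\text{where}\quad L=\sum_{k=1,2,4,\ldots}\frac1{2k}\ln\binom{r+k^2}{r}.
$$
For integers $1\le a\le b$ we have $\ln\binom{a+b}{a}\le a\ln(2eb/a)\le4a(b/a)^{1/4}$. So the term of $L$ indexed by $k$ is at most $2r^{1/4}k^{1/2}$ when $k\le\sqrt r$, and at most $2r^{3/4}k^{-1/2}$ when $k>\sqrt r$. Summing the two geometric series gives $L\le4\sqrt r/(1-2^{-1/2})\le14\sqrt r$.

Let $\rho$ be the largest density of a rectangle on which $f=1$. The event defining $t_m$ says that all the chosen rows and columns fall in such a rectangle. A union bound over rectangles gives $t_m\le2^{|X|+|Y|}\rho^m$. Taking $m$-th roots and letting $m\to\infty$, we obtain $\rho\ge e^{-14\sqrt r}/2$. The bound on $\CCdet(f)$ now follows from~\eqref{eq:rec} with $c(r)=O(\sqrt r)$.
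\end{proof}

\section{Further research}
\label{sec:further}

The proof of Lemma~\ref{lemma:count} makes little use of $f$ being boolean. It applies to any matrix of rank $r$ with entries in $\{0,1,\ldots,q\}$, at least half of them zero: taking $B_s$ to be the zero set of $s$ gives an all-zero rectangle of density at least $2^{-k}(qk+1)^{-r/k}$. In this generality the square root is unavoidable. In Lovett's example~\cite{Lovett}, the matrix of intersection sizes of subsets of $[r]$ of size $\sqrt r/10$, most entries are zero but every all-zero rectangle has density $2^{-\Omega(\sqrt r)}$. So to go below $\sqrt r$, a counting argument will have to use more than the entries being small integers.

A more modest question is whether a boolean matrix of rank $r$ always has at most $2^{O(r)}$ maximal monochromatic rectangles. We do not know the answer. If it does, then grouping the row sums according to the set $B_s$ would let the proof of Lemma~\ref{lemma:count} give Theorem~\ref{thm:sqrt} directly, up to the constant.

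\end{document}
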